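\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Discontinuities of the Inverse Field of Values Map]{Location and Number of Discontinuities of the Inverse Field of Values Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded operator $A$ on a complex Hilbert space, the map $f_A\colon x\mapsto\ip{Ax,x}$ sends the unit sphere onto the field of values $F(A)$. We compute the jump of the multi-valued inverse $f_A^{-1}$ at every point and every preimage. This gives necessary and sufficient conditions for strong and for weak continuity, with no restriction on $A$ or on the point. On a separable space the discontinuities form a meager $F_\sigma$ subset of the set of extreme points of $\overline{F(A)}$, and every meager $F_\sigma$ subset of the unit circle occurs. For $n$-by-$n$ matrices the largest possible number of discontinuities grows quadratically. It lies between $\frac5{36}n^2-O(n)$ and $\frac3{16}(n^2+1)$ for strong continuity, and between $\frac5{54}n^2-O(n)$ and $\frac18(n^2+1)$ for weak continuity. The lower bounds are reached by unitarily irreducible matrices of arbitrarily large size.
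\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded operator on a complex Hilbert space $\HH$, and put $f_A(x)=\ip{Ax,x}$ for unit vectors $x$. The image of $f_A$ is the \emph{field of values} $F(A)$, a convex subset of $\C$. The map $f_A$ is \emph{open at} $x$ if
\[ \dist\big(x,f_A^{-1}(w)\big)\to0\quad\text{as } w\to f_A(x),\ w\in F(A). \]
Following \cite{CJKLS}, we call $f_A^{-1}$ \emph{strongly continuous} at $z\in F(A)$ if $f_A$ is open at all preimages of $z$, and \emph{weakly continuous} if it is open at one of them.

Corey, Johnson, Kirk, Lins and Spitkovsky \cite[Theorem 4]{CJKLS} proved that, for a matrix, strong continuity can fail only at round points of $\partial F(A)$, that is, at points near which the boundary is not a union of two segments. Leake, Lins and Spitkovsky \cite{LLS} then characterized both kinds of failure for matrices and showed that there are finitely many. How many there can be is a question recorded in \cite{LLS}. For unitarily irreducible matrices of size $n=3,4,5$, the related sharp bound $n-3$ on multiply generated points was found in \cite{LLS2}. The failures of strong continuity are also the discontinuities of maximum-entropy inference for the observables $\Re A$ and $\Im A$ \cite{Weis}.

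Lins and Spitkovsky \cite{LS} passed to infinite dimensions. They proved strong continuity at all points that are not limits of extreme points of $\overline{F(A)}$, and they settled the normal case. They also extended the criteria of \cite{LLS} to points on a supporting line that misses the \emph{essential} field of values $F_e(A)$, the set of limits of $f_A(u_k)$ along weakly null sequences of unit vectors. The remaining points were left open even for compact $A$; see \cite[Remark 4.7]{LS}, which asks about the origin and about the far end of a flat portion through the origin.

Our criterion involves the compact set $E(A)$ of extreme points of $\overline{F(A)}$. For $w\in E(A)$ let
\[ M(w)=\{y\in\HH\colon \ip{Ay,y}=w\|y\|^2\}. \]
This is a closed subspace, cf.\ \cite{Embry}. Indeed, after a translation and a rotation we have $w=0$ and $\Re A\geq0$, the compression of $\Im A$ onto $\ker\Re A$ is semidefinite, and $M(w)$ is the kernel of that compression. We write $P(w)$ for the orthogonal projection onto $M(w)$. Note that $P(w)=0$ exactly when $w\notin F(A)$.

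In Section~\ref{sec:main} we show, for every bounded $A$, that $f_A^{-1}$ fails to be strongly continuous precisely at the discontinuities of $w\mapsto P(w)$ in the strong operator topology. We also describe weak continuity, and determine how large the set of failures can be on a separable space. In Section~\ref{sec:count} we show that for $n$-by-$n$ matrices the maximal number of failures of either kind has order $n^2$. Our upper and lower bounds differ asymptotically by the factor $27/20$; we do not determine the exact constant. Section~\ref{sec:further} treats unitary irreducibility and a compact example.

\section{Main results}\label{sec:main}

Given a unit vector $x$ with $z=f_A(x)$, define
\[ p(x)=\liminf_{w\to z,\ w\in E(A)}\|P(w)x\|\quad\text{if } z\in E(A),\qquad p(x)=1\quad\text{otherwise}. \]
The value $w=z$ is allowed in all limits, so that $p(x)=1$ unless $z$ is a limit point of $E(A)$.

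\begin{thm}\label{th:jump}
For every bounded operator $A$ and every unit vector $x$, with $z=f_A(x)$,
\[ \limsup_{w\to z,\ w\in F(A)}\dist\big(x,f_A^{-1}(w)\big)^2=2-2p(x). \]
In particular, $f_A$ is open at $x$ if and only if $p(x)=1$.
\end{thm}

This contains \cite[Theorem 4]{CJKLS} and \cite[Theorem 3.4]{LS}. That openness forces $P(w)x\to x$ along the extreme points \emph{belonging to} $F(A)$ is \cite[Lemma 4.3]{LS}. For the proof we put
\[ \phi(w)=\sup\{|\ip{y,x}|^2\colon y\in f_A^{-1}(w)\},\qquad w\in F(A), \]
so that $\phi(w)=\|P(w)x\|^2$ on $E(A)\cap F(A)$. Part (a) of the next lemma uses Davis's argument \cite{Dav}, as do \cite{CJKLS,LLS,LS}, and part (b) is essentially Lancaster's \cite{Lan}.

\begin{lemma}\label{l:phi}
{\em (a)} The function $\phi$ is concave.

{\em (b)} Let $w\in E(A)$, and let unit vectors $y_k$ with $f_A(y_k)\to w$ converge weakly to $y$. Then $y\in M(w)$. If $w\notin F_e(A)$, the convergence is in norm.

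{\em (c)} For $w\in E(A)$ we have $\limsup_{w'\to w}\phi(w')\le\|P(w)x\|^2$. The function $w\mapsto\|P(w)x\|$ is upper semicontinuous on $E(A)$.
\end{lemma}

\begin{proof}
(a) Let $y_1,y_2$ be linearly independent unit vectors and $0<s<1$. The positive operators of trace one on their span form a three-dimensional ball, whose boundary consists of the projections $yy^*$. The map $\rho\mapsto\tr(A\rho)\in\C$ is constant on some chord through $\rho_0=sy_1y_1^*+(1-s)y_2y_2^*$. At one end $yy^*$ of this chord the affine function $\rho\mapsto\ip{\rho x,x}$ is at least its value at $\rho_0$. Thus $f_A(y)=sf_A(y_1)+(1-s)f_A(y_2)$ and $|\ip{y,x}|^2\geq s|\ip{y_1,x}|^2+(1-s)|\ip{y_2,x}|^2$. For dependent $y_1,y_2$ take $y=y_1$. Concavity follows.

(b) If $\|y\|=1$, then $y_k\to y$ in norm and we are done. Let $\|y\|<1$. We have $\|y_k-y\|^2\to1-\|y\|^2$ and $\ip{A(y_k-y),y_k-y}\to w-\ip{Ay,y}$. So the normalized vectors $y_k-y$ are weakly null, and their images converge to a point $w'\in F_e(A)\subset\overline{F(A)}$ with
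\[ w=\ip{Ay,y}+(1-\|y\|^2)w'. \]
Since $w$ is extreme, $w'=w$ and $\ip{Ay,y}=w\|y\|^2$.

(c) Choose unit vectors $y_k$ with $f_A(y_k)\to w$ along which $|\ip{y_k,x}|^2$ tends to the upper limit. A subsequence has a weak limit $y$, and $y\in M(w)$ by (b). Hence $|\ip{y,x}|\le\|P(w)x\|$. The second claim follows, because $\|P(w')x\|^2$ is either $0$ or $\phi(w')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jump}]
The sets $f_A^{-1}(w)$ are invariant under unimodular scaling, so $\dist(x,f_A^{-1}(w))^2=2-2\sqrt{\phi(w)}$. We must therefore prove that
\[ \liminf_{w\to z}\phi(w)=p(x)^2. \]
By Lemma~\ref{l:phi}(c), arbitrarily close to each $w\in E(A)$ there are points of $F(A)$ where $\phi\le\|P(w)x\|^2+\epsilon$. This and $\phi\le1$ give the inequality $\le$.

Suppose that it is strict. Then there are $0<t<p(x)^2$ and points $w_k\to z$ in $F(A)$ with $\phi(w_k)<t$. Choose $\delta>0$ so that $\|P(w)x\|^2>t$ for all $w\in E(A)$ with $|w-z|<\delta$. All such $w$ belong to $F(A)$ and satisfy $\phi(w)>t$.

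The ray from $z$ through $w_k$ meets $F(A)$ in an interval with endpoints $z$ and $v_k\ne z$. Since $\phi$ is concave and nonnegative and $\phi(z)=1$,
\[ t>\phi(w_k)\geq1-\frac{|w_k-z|}{|v_k-z|}. \]
Hence $v_k\to z$. Passing to a subsequence, we may assume that the rays are pairwise distinct, so that $F(A)$ has interior points. Each $v_k$ is a boundary point. It therefore lies in a segment $[a_k,b_k]\subset\partial F(A)$ with $a_k,b_k\in E(A)$, where possibly $a_k=b_k$.

If both $a_k$ and $b_k$ were within $\delta$ of $z$, concavity would give $\phi(v_k)>t$ and then $\phi(w_k)>t$. So $|a_k-b_k|\geq\delta/2$ for large $k$. As $\partial F(A)$ has finite length, there are only finitely many such segments. One of them contains infinitely many $v_k$, and hence also $z$. These $v_k$ lie on at most two rays from $z$, a contradiction.
\end{proof}

\begin{cor}\label{co:crit}
The map $f_A^{-1}$ is strongly continuous on $F(A)\setminus E(A)$. At $z\in F(A)\cap E(A)$ it is

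{\em (i)} strongly continuous if and only if $P(w)\to P(z)$ in the strong operator topology as $w\to z$ in $E(A)$;

{\em (ii)} weakly continuous if and only if $P(w)x\to x$ for some nonzero $x\in M(z)$ as $w\to z$ in $E(A)$.
\end{cor}

\begin{proof}
The equality $p(x)=1$ means that $P(w)x\to x$. For (i), note also that $P(w)u\to0$ for every $u\perp M(z)$, by Lemma~\ref{l:phi}(c).
\end{proof}

When the point itself is outside $F_e(A)$, only dimensions matter, whether or not its supporting line meets $F_e(A)$. This covers every nonzero extreme point for a compact operator.

\begin{cor}\label{co:dim}
Let $z\in E(A)\setminus F_e(A)$. Then $0<\dim M(z)<\infty$, and $f_A^{-1}$ is strongly continuous at $z$ if and only if $\dim M(w)=\dim M(z)$ for all $w\in E(A)$ near $z$.
\end{cor}

\begin{proof}
By Lemma~\ref{l:phi}(b), any unit vectors $y_k$ with $f_A(y_k)\to z$ have a subsequence converging in norm to a vector of $M(z)$. So $0<\dim M(z)<\infty$, and $\eta(w)=\|(I-P(z))P(w)\|\to0$ as $w\to z$. When $\eta(w)<1$, the projection $P(z)$ is injective on $M(w)$. If the dimensions agree, it maps $M(w)$ onto $M(z)$, and every unit vector of $M(z)$ is within $\eta(1-\eta^2)^{-1/2}$ of $M(w)$. This gives strong continuity. If instead $\dim M(w_k)<\dim M(z)$ for some $w_k\to z$, choose unit vectors $x_k\in M(z)$ orthogonal to $M(w_k)$. Any limit point $x$ of these has $p(x)=0$.
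\end{proof}

We can now say how large the set of failures may be.

\begin{thm}\label{th:sep}
{\em (i)} If $\HH$ is separable, the points where $f_A^{-1}$ is not strongly continuous form a meager $F_\sigma$ subset of $E(A)$.

{\em (ii)} For every meager $F_\sigma$ subset $D$ of the unit circle there is an operator $A$ on a separable space such that $\overline{F(A)}$ is the closed unit disk, and both strong and weak continuity fail exactly on $D$. In particular, they may fail almost everywhere on the boundary.
\end{thm}

\begin{proof}
(i) At points of $E(A)\setminus F(A)$ we have $P=0$, and $P$ is strongly continuous there by Lemma~\ref{l:phi}(c). By Corollary~\ref{co:crit}, the set in question is thus the set of all discontinuities of $P$. Let $(u_j)$ be dense in the unit sphere. Then $P$ is strongly continuous at $z$ if and only if all the functions $\|P(\cdot)u_j\|$ are continuous at $z$. Indeed, their continuity passes to all $\|P(\cdot)u\|$, and we may take $u\in M(z)$ and $u\perp M(z)$. These functions are upper semicontinuous, so the discontinuities of each form a meager $F_\sigma$ set.

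(ii) Let $\mathcal K$ be the Hilbert space of sequences $a=(a_l)_{l\in\mathbb Z}$ with $\|a\|^2=\sum|a_l|^2/(1+l^2)<\infty$. The shift $(Ta)_l=a_{l+1}$ is bounded on $\mathcal K$. For $|\zeta|=1$, the kernel of $T-\zeta I$ is spanned by $e_\zeta=(\zeta^l)$.

For a closed subset $C$ of the circle, let $\mathcal K_C$ be the closed span of $\{e_\zeta\colon\zeta\in C\}$. A smooth function $g$ on the circle defines a bounded functional $a\mapsto\sum\hat g(l)a_l$, whose value at $e_\zeta$ is $g(\zeta)$. Taking $g$ to vanish on $C$, we see that $e_\zeta\in\mathcal K_C$ only for $\zeta\in C$.

On the closed subspace $\{(a,Ta)\colon a\in\mathcal K_C\}$ of $\mathcal K\oplus\mathcal K$, define $A_C$ by $\ip{A_Cy,y}=2\ip{Ta,a}$ for $y=(a,Ta)$. Then $\|A_C\|\le2$ and
\[ \|y\|^2-\Re\big(\bar\zeta\ip{A_Cy,y}\big)=\|Ta-\zeta a\|^2,\qquad|\zeta|=1. \]
So $F(A_C)$ lies in the closed disk and meets the circle exactly in $C$.

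Write $D$ as a union of closed sets $C_k$, and let $A$ be the direct sum of the unilateral shift and all the $A_{C_k}$. Then $F(A)$ is the union of the open disk and $D$, and $E(A)$ is the circle. By Baire's theorem, $P$ vanishes on a dense subset of the circle. Hence $p(x)=0$ whenever $f_A(x)\in D$, while $p(x)=1$ for all other $x$.
\end{proof}

Other constructions of fields of values with a prescribed part of the boundary can be found in \cite{Agler,RR}.

\section{The number of discontinuities}\label{sec:count}

Let now $A=H+iK\in M_n(\C)$, with $H,K$ Hermitian. By Rellich's theorem, the eigenvalues of $\Re(e^{-i\theta}A)=H\cos\theta+K\sin\theta$ are real analytic functions of $\theta\in\R$. We call the distinct functions $\lambda_1,\dots,\lambda_k$ among them the \emph{branches}. A branch \emph{corresponds to $z$ at $\theta$} if
\[ z=e^{i\theta}\big(\lambda_j(\theta)+i\lambda_j'(\theta)\big). \]
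Let $\ell_\theta$ be the supporting line of $F(A)$ with outer normal $e^{i\theta}$. Then $F(A)\cap\ell_\theta$ is the convex hull of the points to which the branches maximal at $\theta$ correspond. For matrices, the criteria of Corollary~\ref{co:crit} are known in the following form.

\begin{prop}[{\cite[Theorem 2.1]{LLS}}]\label{p:LLS}
Let $z\in F(A)\cap\ell_\theta$. Then $f_A^{-1}$ is strongly continuous at $z$ if and only if $z$ is in the relative interior of a flat portion of $\partial F(A)$, or only one branch corresponds to $z$ at $\theta$. It is weakly continuous at $z$ if and only if $z$ lies in a flat portion, or a single branch is maximal throughout a neighborhood of $\theta$.
\end{prop}

Let $N_s(n)$ and $N_w(n)$ be the largest numbers of points at which strong and weak continuity, respectively, can fail for $A\in M_n(\C)$.

\begin{thm}\label{th:count}
With $m=\lfloor n/6\rfloor$,
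\[ 4m\Big\lfloor\frac{5m-2}{4}\Big\rfloor\le N_s(n)\le\frac{3(n^2+1)}{16},\qquad
4m\Big\lfloor\frac{5m-2}{6}\Big\rfloor\le N_w(n)\le\frac{n^2+1}{8}. \]
\end{thm}

The upper bound gives $N_s(2)=0$ and $N_s(3)\le1$, in agreement with \cite{CJKLS}. To prove it, we count the contacts of the top branch with the others. For $\theta_0\in\R$, let $\lambda_+$ be the branch that is maximal just to the right of $\theta_0$, and put
\[ \nu(\theta_0)=\sum_{\lambda_j\neq\lambda_+}\ord_{\theta_0}(\lambda_j-\lambda_+), \]
where $\ord$ is the order of vanishing. The next lemma applies Orevkov's braid method for real algebraic curves \cite{Or99}. Related extremal problems for plane curves are studied in \cite{Or12}.

\begin{lemma}\label{l:braid}
If $F(A)$ has interior points, then $a:=\sum_{0\le\theta_0<2\pi}\nu(\theta_0)\le\frac38(n^2+1)$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_{k-1}$ be the standard generators of the braid group on $k$ strands, numbered from the largest branch down, and let $\Delta^2$ be the full twist. A braid is \emph{quasipositive} if it is a product of conjugates of the $\sigma_j$.

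Let $Q(\lambda,\xi,\eta)$ be the square-free part of $\det(\lambda I-\xi H-\eta K)$, taken monic in $\lambda$. It is a form of degree $k$, and with $\zeta=e^{i\theta}$ the polynomial
\[ Q\Big(\mu,\frac{\zeta^2+1}2,\frac{\zeta^2-1}{2i}\Big) \]
has the roots $\mu=\zeta\lambda_j(\theta)$. Let $\theta$ run from left to right over an interval of length $2\pi$, avoiding each point where two branches meet by a small semicircle in the upper half-plane. Then $\zeta$ describes a positively oriented simple closed curve on which the roots are distinct. By Rudolph's theorem \cite{Rud}, the roots of a monic polynomial with coefficients in $\C[\zeta]$ trace a quasipositive braid along any such curve. Here that braid is $\Delta^2\beta$, where $\beta$ is traced by the $\lambda_j(\theta)$ and $\Delta^2$ comes from the factor $\zeta$.

Only the semicircles contribute to $\beta$. The one centered at $\theta_0$ contributes $\gamma^{-1}$, where $\gamma$ is traced as $\tau=\theta-\theta_0$ turns counterclockwise from $\epsilon$ to $-\epsilon$. For $l\geq1$, group the branches into \emph{$l$-clusters} by the relation $\lambda_j-\lambda_{j'}=O(\tau^l)$. At $\tau=\epsilon$ each cluster occupies consecutive positions. Let $\Gamma_l$ be the product of the positive half twists on the positions of the $l$-clusters. We claim that
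\[ \gamma=\cdots\Gamma_3\Gamma_2\Gamma_1. \]
Indeed, different $1$-clusters stay in disjoint disks, and within one of them $\lambda_j=c+\tau\tilde\lambda_j(\tau)$ with $c$ real and $\tilde\lambda_j$ real analytic. Up to homotopy we may first move the factors $\tilde\lambda_j(\tau)$ and then the factor $\tau$. The second motion is a half twist, and the claim follows by induction.

The half twist on the top $b$ positions equals $\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{b-1}\cdots\sigma_1)$, a positive word with $b-1$ letters $\sigma_1$. So if $B_l$ is the $l$-cluster of $\lambda_+$, the twists on the $B_l$ supply $\sum_l(|B_l|-1)=\nu(\theta_0)$ letters $\sigma_1$. Replacing $\theta$ by $\theta+\pi$ changes the signs of the branches. Hence the clusters of the lowest branch supply $\nu(\theta_0+\pi)$ letters $\sigma_{k-1}$ in the same way. The top and bottom clusters are disjoint, since $\Re(e^{-i\theta_0}A)$ is not scalar.

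Thus $\beta$ is a word in the $\sigma_j^{-1}$ that contains $a$ letters $\sigma_1^{-1}$ and $a$ further letters $\sigma_{k-1}^{-1}$. The exponent sum of $\Delta^2\beta$ is nonnegative, so $2a\le k(k-1)$. This proves the lemma when $k\le4$.

Let $k\geq5$ and $a\geq1$. Deleting a letter $\sigma_j^{-1}$ multiplies a braid by a conjugate of $\sigma_j$, and $\sigma_1$ commutes with $\sigma_{k-1}$. Therefore
\[ \alpha=\Delta^2\sigma_1^{-a}\sigma_{k-1}^{-a} \]
is quasipositive. It is a product of exactly $k(k-1)-2a$ conjugates of generators.

Write $\operatorname{sg}$ for the signature of the closure of a braid. The signature is additive under split union and changes by at most one under an oriented band move \cite{Mur}. Multiplication by a conjugate of a generator is such a move, so $\operatorname{sg}\alpha\le k(k-1)-2a$. On the other hand, the closure of a product of two braids is obtained from the split union of their closures by $k$ band moves. The known signatures of torus links (see \cite{GLM}) give
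\[ \operatorname{sg}\Delta^2=-\Big\lfloor\frac{k^2-1}2\Big\rfloor,\qquad\operatorname{sg}(\sigma_1^{-a}\sigma_{k-1}^{-a})=2(a-1). \]
Consequently
\[ 2(a-1)-\frac{k^2-1}2-k\le\operatorname{sg}\alpha\le k(k-1)-2a, \]
that is, $a\le\frac38(k^2+1)$. It remains to recall that $k\le n$.
\end{proof}

For the lower bounds we need a cubic whose discriminant has many multiple real zeros. We deform a real version of the extremal polynomials of Stothers \cite{Sto}. The use of plane graphs to construct real trigonal curves is due to Orevkov \cite{Or03}.

\begin{lemma}\label{l:poly}
Let $m,r\geq1$, and let $C\subset(0,1)$ be a finite set with $2r|C|\le5m-2$. There are real polynomials $u,v,h$, all positive on $[0,1]$, such that $\deg u\le2m$, $\deg v\le3m$ and
\[ u(s)^3-v(s)^2=h(s)\prod_{c\in C}(s-c^2)^{2r}. \]
\end{lemma}

\begin{proof}
Put $N=5m-1$. Take a mirror-symmetric plane tree with $m+1$ leaves, all other vertices being trivalent. It can be made by joining a rooted binary tree to its mirror image, with one more leaf on the axis if $m+1$ is odd. Attach a small loop at each leaf. The resulting graph has $2m$ trivalent vertices, $3m$ edges, $m+1$ faces of degree one, and one face of degree $N$.

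By the Riemann existence theorem \cite[Chapters 1--2]{LZ}, this graph is the preimage of $[0,1]$ under a rational function $g$ of degree $6m$. It has triple zeros at the vertices, takes the value $1$ doubly once on each edge, and has one pole in each face, of order equal to the degree of the face. The mirror symmetry gives an antiholomorphic involution that conjugates the values of $g$ and fixes the pole of order $N$. So there is a coordinate $t$ in which $g$ is real and this pole is at $t=0$.

Writing $g=u_0^3/(u_0^3-v_0^2)$, we obtain real polynomials with
\[ u_0^3-v_0^2=t^Nh_0,\qquad h_0(0)\neq0. \]
As binary forms of degrees $2m$ and $3m$, the polynomials $u_0$ and $v_0$ are coprime. It follows that $u_0(0)>0$, and we may take $v_0(0)>0$.

For real polynomials $u,v$ of degrees at most $2m,3m$ and a monic real $\omega$ of degree $N$, consider the remainder of $u^3-v^2$ modulo $\omega$. It depends smoothly on the coefficients and vanishes at $(u_0,v_0,t^N)$. Its derivative there with respect to $(u,v)$ is
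\[ (\dot u,\dot v)\mapsto3u_0^2\dot u-2v_0\dot v\equiv\frac{v_0}{u_0}\,(3v_0\dot u-2u_0\dot v)\pmod{t^N}. \]
By coprimality, $3v_0\dot u-2u_0\dot v$ runs through all polynomials of degree less than $5m$, so the derivative is onto. By the implicit function theorem, every $\omega$ close to $t^N$ divides $u^3-v^2$ for some $(u,v)$ close to $(u_0,v_0)$. The quotient is then close to $h_0$.

Apply this to $\omega(t)=\delta^N\omega_1(t/\delta)$, where
\[ \omega_1(s)=(s\pm2)(s+2)^{N-1-2r|C|}\prod_{c\in C}(s-c^2)^{2r} \]
and $\pm$ is the sign of $h_0(0)$. For small $\delta>0$, the substitution $t=\delta s$ gives the required polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
\emph{Upper bounds.} If $F(A)$ has no interior, there are no failures by Corollary~\ref{co:crit}. Otherwise, suppose that strong continuity fails at $z\in\ell_{\theta_0}$. By Proposition~\ref{p:LLS}, at least two branches correspond to $z$ at $\theta_0$, and they are maximal at $\theta_0$. If $\lambda_+$ is one of them, another contributes at least $2$ to $\nu(\theta_0)$. If not, each contributes at least $1$. Different points of $\ell_{\theta_0}$ use different branches, so there are at most $a/2$ such failures in all.

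If weak continuity fails at $z\in\ell_{\theta_0}$, then $F(A)\cap\ell_{\theta_0}=\{z\}$, and the branches that are maximal on the two sides of $\theta_0$ are distinct. Their difference changes sign at $\theta_0$ and has zero derivative there, so $\nu(\theta_0)\geq3$. Hence there are at most $a/3$ such failures. Lemma~\ref{l:braid} gives both bounds.

\emph{Lower bounds.} We may assume $m\geq2$. Let $d=2m$, and let $r=2$ or $3$. Let $T_d$ be the Chebyshev polynomial, $T_d(\cos\psi)=\cos d\psi$. The set $T_d^{-1}([-\frac34,\frac34])$ consists of disjoint intervals $I_1,\dots,I_d\subset(-1,1)$, numbered from the right. Each is mapped diffeomorphically onto $[-\frac34,\frac34]$. Moreover $I_1\subset(0,1)$, and $T_d$ increases on $I_1$.

Choose a set $C\subset I_1$ of $\lfloor(5m-2)/(2r)\rfloor$ points at which $|T_d|<\frac14$. Take $u,v,h$ from Lemma~\ref{l:poly}, and put $U(\lambda)=u(\lambda^2)$ and $V(\lambda)=v(\lambda^2)$. The function
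\[ \psi(\lambda)=\arcsin\Big(U(\lambda)^{-3/2}\sqrt{h(\lambda^2)}\prod_{c\in C}(\lambda^2-c^2)^r\Big)\in\Big(-\frac\pi2,\frac\pi2\Big) \]
is analytic on $[-1,1]$, and $\cos\psi=VU^{-3/2}$. So the roots of $y^3-3Uy-2V$ are the analytic functions
\[ y_l=2\sqrt U\cos\frac{\psi+2\pi l}3,\qquad l=-1,0,1. \]
We have $y_0>0>y_{\pm1}$. The difference $y_1-y_{-1}=-2\sqrt{3U}\sin(\psi/3)$ vanishes only at the points $\pm c$, $c\in C$, and there to order exactly $r$.

Put $q_l=T_d+\epsilon y_l$. For small $\epsilon>0$, each $q_l$ has nonzero derivative on each $I_j$ and has an analytic inverse $b_{l,j}\colon[-\frac12,\frac12]\to I_j$. Apart from finitely many $\omega\in[-\frac12,\frac12]$, the $3d$ numbers $b_{l,j}(\omega)$ are distinct. They are roots in $\lambda$ of the polynomial
\begin{equation}\label{eq:Phi}
\Phi(\lambda,\omega)=\prod_l\big(q_l(\lambda)-\omega\big)=(T_d-\omega)^3-3\epsilon^2U\cdot(T_d-\omega)+2\epsilon^3V.
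\end{equation}
This polynomial is a combination of monomials $\lambda^{2e}\omega^{e'}$ with $2e+de'\le3d$. For small $\epsilon$, the coefficient of $\lambda^{3d}$ is nonzero.

Divide $\Phi$ by that coefficient, substitute $\omega=\frac12\Re(\xi+i\eta)^d$, and homogenize with powers of $\xi^2+\eta^2$. The result is a real form $Q$ of degree $3d=6m$ with
\[ Q(\lambda,\cos\theta,\sin\theta)=\prod_{l,j}\big(\lambda-b_{l,j}(\tfrac12\cos d\theta)\big). \]
In particular, $Q$ is monic in $\lambda$ and has only real roots for real $\xi,\eta$. By the Helton--Vinnikov theorem \cite{HV,LPR}, every such ternary form equals $\det(\lambda I-\xi H-\eta K)$ for some real symmetric $H,K$. So the matrix $A=H+iK$, of size $6m$, has the branches $b_{l,j}(\frac12\cos d\theta)$.

Since $q_0>q_{\pm1}$ and these functions increase on $I_1$, the two largest branches come from $b_{1,1}$ and $b_{-1,1}$. The identity
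\[ q_1\circ b_{1,1}-q_1\circ b_{-1,1}=(q_{-1}-q_1)\circ b_{-1,1} \]
shows that $b_{1,1}-b_{-1,1}$ vanishes to order exactly $r$ at the $|C|$ distinct points $q_1(c)\in(-\frac12,\frac12)$. The function $\frac12\cos d\theta$ takes each of these values at $2d$ angles in $[0,2\pi)$, with nonzero derivative. So the two largest branches have contact of order exactly $r$ at $2d|C|$ angles $\theta_0$.

At each such angle, $F(A)\cap\ell_{\theta_0}$ is a single point to which both branches correspond. The boundary has no corner: a corner $z$ would give a branch $\Re(e^{-i\theta}z)$, whereas all branches are nonconstant and have period $2\pi/d$. Hence these $2d|C|$ points are distinct, and none lies in a flat portion. By Proposition~\ref{p:LLS}, strong continuity fails at all of them. For $r=3$ the two branches cross, and weak continuity fails as well.

Finally, the two largest branches are positive, so adding a zero block of size $n-6m$ does not affect these conclusions.
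\end{proof}

\section{Further observations}\label{sec:further}

The quadratic growth in Theorem~\ref{th:count} does not rely on direct sums. In particular, the bound $n-3$ of \cite{LLS2} has no linear analogue for large $n$.

\begin{prop}
For $n=6m$ with $m\geq8$, the matrices constructed in the proof of Theorem~\ref{th:count} are unitarily irreducible.
\end{prop}

\begin{proof}
Suppose that $A$ is unitarily similar to $B\oplus B'$. The characteristic polynomials of $\Re(e^{-i\theta}B)$ and $\Re(e^{-i\theta}B')$ are products over complementary sets of branches. Their coefficients are therefore even trigonometric polynomials of period $2\pi/d$, that is, polynomials in $\cos d\theta$. So $\Phi$ factors in $\R[\lambda,\omega]$. Both factors involve $\omega$, since no branch is constant.

By \eqref{eq:Phi}, $\Phi$ is cubic in $\omega$ with constant leading coefficient. Hence one of the $y_l$ is a polynomial. Being a root of $y^3-3Uy-2V$, it has degree at most $d$. Now
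\[ (y_1-y_{-1})^2=12U-3y_0^2,\qquad(y_{\pm1}-y_{\mp1})(y_{\pm1}-y_0)=3y_{\pm1}^2-3U. \]
In every case we get a nonzero polynomial of degree at most $2d=4m$ with at least $2r|C|$ zeros, counted with multiplicity. But $2r|C|\geq5m-7>4m$.
\end{proof}

For matrices, weak continuity always holds at an endpoint of a flat portion. The same is true for operators if the supporting line misses $F_e(A)$ \cite[Theorem 4.5]{LS}. At the far endpoint considered in \cite[Remark 4.7]{LS}, it can fail.

\begin{example}
Let $D$ be the diagonal operator on $\ell^2$ with entries $d_j=16^{-j^2}$, $j\geq1$. For $e=0,1$, let $v_e\in\ell^2$ have $j$th entry $2^{-j/2}$ if $j\equiv e\pmod2$, and $0$ otherwise. Put
\[ B_e=\begin{bmatrix}i&iv_e^*\\ iv_e&-D\end{bmatrix},\qquad A=B_0\oplus B_1\oplus[0]. \]
Then $A$ is compact and $\Re A\le0$. Taking weak limits, we see that $\overline{F(A)}$ meets the imaginary axis in the flat portion $[0,i]\subset F(A)$.

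For $\mu>0$ let $G_e(\mu)=\ip{(\mu+D)^{-1}v_e,v_e}$. At $\mu_l=\sqrt{d_{l-1}d_l}$, $l\geq2$, the number
\[ \mu_l\big(G_0(\mu_l)-G_1(\mu_l)\big)=\sum_j\Big(-\frac12\Big)^j\frac{\mu_l}{\mu_l+d_j} \]
is within $4^{1-2l}$ of $\frac23(-\frac12)^l$. So $G_e(\mu_l)>G_{1-e}(\mu_l)$ for $e\equiv l\pmod2$. For this $e$, let $t_l>0$ solve $t+t^2G_e(\mu_l)=\mu_l$.

Taking Schur complements shows that $\mu_l-\Re A-t_l\Im A$ is positive semidefinite, with a one-dimensional kernel lying in the space of $B_e$. This kernel is $M(w_l)$ for an extreme point $w_l$ satisfying
\[ \Re w_l+t_l\Im w_l=\mu_l\geq t_l. \]
Hence $\Im w_l\geq1$ and $\Re w_l\to0$, so $w_l\to i$. The spaces $M(w_l)$ alternate between two orthogonal summands. By Corollary~\ref{co:crit}(ii), $f_A^{-1}$ is not weakly continuous at $i$.
\end{example}

The arguments of Section~\ref{sec:count} also count flat portions. Each flat portion contributes at least $1$ to the sum in Lemma~\ref{l:braid}, and the construction with $r=1$ produces $2d|C|$ of them. So the maximal number of flat portions of $\partial F(A)$, $A\in M_n(\C)$, lies between $\frac5{18}n^2-O(n)$ and $\frac38(n^2+1)$. Here, as for $N_s(n)$ and $N_w(n)$, the exact coefficient of $n^2$ remains open.

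\end{document}
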